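\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title[Vertex-Transitive Contractible Complexes and Non-PL Spheres]{The Dimensions of Vertex-Transitive Contractible Complexes and Non-PL Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joins and wreath products yield contractible complexes and non-PL spheres with a vertex-transitive group in certain
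dimensions. We show that a vertex-transitive contractible $d$-dimensional simplicial complex other than the simplex
exists if and only if $d\ge5$, and that the same holds for $\ZZ$-acyclic complexes. Moreover, there are infinitely many
vertex-transitive non-PL $d$-spheres if and only if $d$ is odd and $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

Joswig and Lutz \cite{JL} introduced wreath products of simplicial complexes and used them to obtain two series of
vertex-transitive complexes: contractible complexes of dimension $30j+5$ and non-PL spheres of dimension $17j+3$, for
$j\ge1$. A wreath product raises the dimension by at least the number of vertices of its base, so it cannot reach small
dimensions. The aim of this paper is to find out in which dimensions such complexes exist. Our constructions work on a
fixed vertex set and change the topology by adding or exchanging orbits of faces.

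Vertex-transitive contractible complexes came to attention through the topological approach to evasiveness of Kahn, Saks,
and Sturtevant \cite{KSS}. Oliver found the first vertex-transitive $\ZZ$-acyclic complex which is not a simplex. Lutz
excluded such complexes in dimensions up to $3$ \cite{Lutz2001}, and he constructed a $\ZZ$-acyclic example of dimension
$5$ with $30$ vertices and a contractible example of dimension $11$ with $60$ vertices \cite{Lutz2002}. To our knowledge,
the latter has remained the smallest contractible one; cf.\ \cite[Section~5.11]{BenedettiLutz}. We settle the question of
the dimension completely. Contractible examples exist in every dimension $d\ge5$, with $30$ vertices for $5\le d\le11$,
and there is not even a $\ZZ$-acyclic example for $d\le4$ (Theorem~\ref{thm:contractible}).

Vertex-transitive non-PL spheres also arise as joins of vertex-transitive homology $3$-spheres, in the dimensions
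$7,11,15,\dots$; see \cite{JL}. Burton and Spreer \cite{BS} have since found infinitely many such homology spheres.
Nonetheless, joins and wreath products of these give no example in the dimensions $5$, $9$, $13$, and $17$, and only
finitely many in any dimension $d\equiv1\pmod4$. We construct infinitely many vertex-transitive non-PL spheres in every
odd dimension $d\ge5$, starting from an arbitrary homology $3$-sphere with no symmetry at all. These are precisely the
dimensions with infinitely many examples (Theorem~\ref{thm:spheres}).

The mere existence of a vertex-transitive non-PL $d$-sphere is thereby decided for odd $d$. For even $d\ge20$ with
$d\ne24$ it follows by combining \cite{BS} with \cite{JL}. We were not able to decide the eight remaining cases
$d=6,8,\dots,18$ and $d=24$.

\section{The Contractible Complexes}

All complexes are finite, and a set of vertices is identified with the simplex that it spans. A complex $K$ is
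\emph{vertex-transitive} if $\Aut K$ is transitive on its vertices, and it is \emph{$\ZZ$-acyclic} if it has the integral
homology of a point.

\subsection{Six Pentagons}

Let $\Gamma$ be the complete graph on $I=\{0,1,2,3,4\}$. The unoriented $5$-cycle $01234$ has a dihedral stabilizer $D_5$
of order $10$ in the alternating group $A_5$. Its orbit is
\[Q=\{01234,\ 02143,\ 01342,\ 03124,\ 01423,\ 04132\},\]
and we call the elements of $Q$ \emph{pentagons}. Filling them with discs gives the $2$-skeleton of the spherical
dodecahedron space. This is the acyclic $A_5$-complex of Floyd and Richardson \cite{FR}, which also underlies the examples
in \cite{Lutz2002}. We record its well-known properties.

\begin{prop}\label{prop:pentagons}
\begin{enumerate}
\item[(a)] The classes $[p]$ of the six pentagons, oriented arbitrarily, form a basis of $H_1(\Gamma;\ZZ)$.
\item[(b)] The group $A_5$ is transitive on $I\times Q$ and on the $30$ ordered pairs of distinct pentagons. The
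stabilizer of the pair $(01234,02143)$ is generated by $(14)(23)$.
\item[(c)] Each edge $e$ of $\Gamma$ lies in three pentagons $p_1,p_2,p_3$. There is a unique bijection
$p_a\mapsto p_a^*$ onto the other three pentagons which commutes with the stabilizer of $e$.
\end{enumerate}
\end{prop}
\begin{proof}
The coefficients of the six oriented edges $e_{ij}$, $1\le i<j\le4$, identify $H_1(\Gamma;\ZZ)$ with $\ZZ^6$. The
pentagons become
\begin{gather*}
e_{12}+e_{23}+e_{34},\quad -e_{12}+e_{14}-e_{34},\quad e_{13}+e_{34}-e_{24},\\
-e_{13}+e_{12}+e_{24},\quad e_{14}-e_{24}+e_{23},\quad -e_{14}+e_{13}-e_{23}.
\end{gather*}
Their span contains $e_{14}+e_{23}$ and then, successively, $e_{24},e_{13},e_{34},e_{12},e_{23},e_{14}$. This proves (a).

A rotation of order $5$ of the pentagon $01234$ is transitive on $I$ and on the other five pentagons. The stabilizer of an
ordered pair therefore has order $2$, and (b) follows.

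Each edge lies in $6\cdot5/10=3$ pentagons, and its stabilizer is isomorphic to $S_3$. An element of order $3$ fixes no
pentagon, so $S_3$ acts in the natural way on both triples. This gives (c).
\end{proof}

The join of the Floyd--Richardson complex with six points is contractible. Our plan is to model this join on a single
orbit of vertices.

\subsection{Rows and Columns}

Fix integers $m\ge1$ and $0\le s\le6m$. The vertex set will be $V=I\times Q\times\ZZ_m$, on which $A_5\times\ZZ_m$ acts
transitively. The sets $\{i\}\times Q\times\ZZ_m$ are the \emph{rows}, and the sets $I\times\{p\}\times\ZZ_m$ are the
\emph{columns}.

\begin{defn}
Let $e$ be an edge of $\Gamma$. A vertex $(i,p,x)$ with $i\in e$ is \emph{inner} if $e$ is an edge of $p$, and
\emph{outer} otherwise. Let $Z_e$ be the complex on $e\times Q\times\ZZ_m$ generated by
\begin{itemize}
\item the two rows,
\item the six sets $e\times\{p_a,p_b,p_a^*\}\times\ZZ_m$ with $a\ne b$, and
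\item all sets with at most $s$ outer vertices.
\end{itemize}
Let $X$ be the union of the ten complexes $Z_e$, and let $Y$ be the union of $X$ with the six columns.
\end{defn}

\begin{rem}\label{rem:squares}
The complexes $X$ and $Y$ are invariant under $A_5\times\ZZ_m$. If $e$ is an edge of at least one of the pentagons $p$ and
$q$, then $e\times\{p,q\}\times\ZZ_m$ is a face of $Z_e$.
\end{rem}

\begin{prop}\label{prop:Ze}
The complex $Z_e$ is contractible and has dimension $6m+s-1$.
\end{prop}
\begin{proof}
There are $6m$ inner and $6m$ outer vertices, which gives the dimension. For a face $\omega$ consisting of outer vertices,
let $L_\omega$ be the complex of all sets $\sigma$ of inner vertices with $\sigma\cup\omega\in Z_e$. We claim that
$L_\omega$ is a cone. If $|\omega|\le s$, it is the simplex of all inner vertices. Now let $|\omega|>s$. If $\omega$ meets
more than one column, then it lies in one row, and $L_\omega$ is the simplex of the inner vertices of that row. If
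$\omega$ lies in the column of $p_a^*$ and meets row $i$, then every facet of $L_\omega$ contains $(i,p_a,0)$.

Starting from the simplex $L_\emptyset$, we obtain $Z_e$ by attaching $\omega*L_\omega$ along $\partial\omega*L_\omega$,
in the order of increasing $|\omega|$. Both are cones, so the homotopy type never changes.
\end{proof}

\begin{prop}\label{prop:Y}
The complex $Y$ is simply connected, and its reduced homology is concentrated in degree $2$. The group $H_2(Y)$ embeds
into $H_2(Y,X)=H_1(\Gamma)\otimes\ZZ^Q$, and the $30$ elements $[p]\otimes(q-p)$ with $p,q\in Q$, $p\ne q$, form a basis
of its image.
\end{prop}
\begin{proof}
Under the simplicial projection $X\to\Gamma$ the preimage of a vertex is a row, and the preimage of a closed edge $e$ is
$Z_e$. All these are contractible, so the projection is a homotopy equivalence. The column of $p$ meets $X$ in the union
of the ten simplices $e\times\{p\}\times\ZZ_m$, and this union also projects to $\Gamma$ by a homotopy equivalence. The
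columns are pairwise disjoint. Hence $Y$ is homotopy equivalent to a union of six cones over $\Gamma$. It is simply
connected, and its only reduced homology is the kernel of
\[H_1(\Gamma)\otimes\ZZ^Q\to H_1(\Gamma),\qquad c\otimes q\mapsto c.\]
By Proposition~\ref{prop:pentagons}(a) this kernel has the stated basis.
\end{proof}

\subsection{Filling the Two-dimensional Spheres}

\begin{defn}
Let $p=01234$ and $q=02143$, and abbreviate $(i,p)$ by $i$ and $(i,q)$ by $i'$. Let $F$ be the complex with the facets
\begin{gather*}
\{0,1,2,3,4\},\quad\{0,1,0',1'\},\quad\{0,4,0',4'\},\quad\{0,0',1',4'\},\quad\{0,1',2',3',4'\},\\
\{0,1,2,1',2'\},\quad\{0,2,3,2',3'\},\quad\{0,3,4,3',4'\},
\end{gather*}
and let $F_{pq}$ be the complex on $V$ generated by the sets $\sigma\times\ZZ_m$ with $\sigma\in F$. It is invariant
under $(14)(23)$. By Proposition~\ref{prop:pentagons}(b), its images under $A_5$ define a complex $F_{pq}$ for every
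ordered pair of distinct pentagons. We put
\[K_{m,s}=Y\cup\bigcup_{p\ne q}F_{pq}.\]
\end{defn}

\begin{prop}\label{prop:filler}
The complex $F_{pq}$ is a cone. The intersection $F_{pq}\cap Y$ is homotopy equivalent to $S^2$, and a generator of its
second homology maps to $\pm[p]\otimes(q-p)$. Every face of $K_{m,s}$ outside $Y$ lies in only one of the complexes
$F_{pq}$.
\end{prop}
\begin{proof}
We may take $p=01234$ and $q=02143$. All facets of $F$ contain $0$, so $F_{pq}$ is a cone.

Let $F^\circ$ consist of those faces of $F$ that lie in one column or in at most two rows. It is generated by
\begin{itemize}
\item the \emph{bottom} $\{0,1,2,3,4\}$,
\item the \emph{top}, formed by $\{1',2',3',4'\}$ and $\{0',1',4'\}$,
\item the \emph{ring} of the five tetrahedra $e\times\{p,q\}$, where $e$ is an edge of $p$, and
\item the triangles $\{0,2,2'\}$ and $\{0,3,3'\}$.
\end{itemize}
Since $02$ and $03$ are edges of $q$, Remark~\ref{rem:squares} shows that $F_{pq}\cap Y$ is generated by the sets
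$\sigma\times\ZZ_m$ with $\sigma\in F^\circ$. It deformation retracts to the copy $F^\circ\times\{0\}$ of $F^\circ$. In
$F^\circ$ the two triangles collapse through their free edges $\{0,2'\}$ and $\{0,3'\}$. Bottom and top are disjoint and
contractible. Each of them meets the ring in a copy of the cycle $p$, and the ring deformation retracts to either copy.
Thus $F^\circ$ is homotopy equivalent to $S^2$, and its fundamental class is as claimed.

A face of $F_{pq}$ outside $Y$ meets exactly the columns of $p$ and $q$. The only other complex of the family that could
contain it is therefore $F_{qp}$. Its projection $\sigma\in F\setminus F^\circ$ contains the vertex $0$. Now $0\in I$ is
the only vertex of $\Gamma$ that is not on a common edge of $p$ and $q$, so an element of $A_5$ that exchanges $p$ and $q$
exchanges $0$ and $0'$. If our face also lies in $F_{qp}$, then $\sigma$ contains $0'$ as well, which forces
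$\sigma=\{0,0',1',4'\}$. This set has three vertices in the column of $q$. By symmetry it would also have three vertices
in the column of $p$, a contradiction.
\end{proof}

\begin{thm}\label{thm:Kms}
For $m\ge1$ and $0\le s\le6m$, the complex $K_{m,s}$ is vertex-transitive and contractible. It has $30m$ vertices and
dimension $6m+s-1$.
\end{thm}
\begin{proof}
The complex is invariant under $A_5\times\ZZ_m$. Its dimension is that of $Z_e$, as the columns and the faces of the
$F_{pq}$ have at most $5m$ vertices. By Propositions~\ref{prop:Y} and~\ref{prop:filler} and van Kampen's theorem,
$K_{m,s}$ is simply connected. Moreover,
\[H_*(K_{m,s},Y)=\bigoplus_{p\ne q}H_*(F_{pq},F_{pq}\cap Y)\]
is free of rank $30$ and concentrated in degree $3$, and the connecting map takes a basis of it to a basis of $H_2(Y)$.
Hence $K_{m,s}$ is $\ZZ$-acyclic, and it is contractible by the theorems of Hurewicz and Whitehead.
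\end{proof}

\begin{exmp}
The contractible complex $K_{1,0}$ has $30$ vertices, $75$ facets of dimension $5$, $126$ facets of dimension $4$, and $30$
facets of dimension $3$.
\end{exmp}

\section{Acyclic Complexes of Small Dimension}

Let a finite group $U$ act on a $\ZZ$-acyclic complex $K$. The fixed point set $K^U$ is again a simplicial complex. Its
vertices are the $U$-orbits of vertices that are faces of $K$, and its faces are the sets of orbits whose union is a face
of $K$. In particular, if a vertex-transitive group has a fixed point, then $K$ is a simplex. As in \cite{KSS} and
\cite{Lutz2001}, we use two classical results.
\begin{itemize}
\item (Smith \cite{Smith}) If $U$ is a $p$-group, then $K^U$ is $\FF_p$-acyclic. In particular, it is non-empty and
connected.
\item (Oliver \cite{Oliver}) If $U$ has a normal $p$-subgroup with cyclic quotient, then $K^U$ is non-empty.
\end{itemize}
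We call the groups in the second statement \emph{$p$-by-cyclic}; they include the cyclic groups. If $\dim K\le4$, then
every $p$-by-cyclic group of automorphisms has an orbit of at most five vertices which is a face.

\begin{prop}\label{prop:simple}
Let $K$ be a $\ZZ$-acyclic complex of dimension at most $4$ with $n$ vertices which is not a simplex, and let $G$ be a
minimal vertex-transitive subgroup of $\Aut K$. Then $G$ is a non-abelian simple group, and $n$ divides $60$.
\end{prop}
\begin{proof}
Let $N\ne1$ be a normal subgroup of $G$. It has $r$ orbits of a common size $b\ge2$. Let $p$ be a prime divisor of $b$,
let $b_p$ be the largest power of $p$ dividing $b$, and let $P$ be a Sylow $p$-subgroup of $N$. The size of every
$P$-orbit is divisible by $b_p$. Hence $K^P$ has dimension at most $1$, and by Smith's theorem it is a tree. The
normalizer $N_G(P)$ fixes a point of this tree, so it leaves a non-empty face $\sigma$ of $K$ invariant. By the Frattini
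argument $G=N\cdot N_G(P)$. Thus $\sigma$ meets every $N$-orbit, and it does so in at least $b_p$ vertices. We obtain
\[r\,b_p\le|\sigma|\le5\]
for every prime divisor $p$ of $b$. If $r\ge2$, then $r=b=2$ and $|\sigma|=4=n$, so that $K$ is a simplex. Hence $r=1$,
and $N=G$ by minimality. It follows that $G$ is simple and that every prime power dividing $n$ is at most $5$. Finally,
$G$ is not cyclic, since it has no fixed point.
\end{proof}

\begin{prop}\label{prop:four}
Every vertex-transitive $\ZZ$-acyclic complex of dimension at most $4$ is a simplex.
\end{prop}
\begin{proof}
Suppose not, and let $K$, $G$, and $n$ be as in Proposition~\ref{prop:simple}. The group $G$ acts faithfully and
primitively on a system of $c$ maximal blocks, where $c$ divides $60$. Every $p$-by-cyclic subgroup has an orbit of at
most five blocks. By the classification of primitive groups of small degree \cite[Appendix~B]{DM}, a non-abelian simple
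primitive group of degree $c\mid60$ is isomorphic to $A_5$ or $A_6$, or it appears in the following table.
\begin{center}
\smallskip
\begin{tabular}{lll}
group & degree $c$ & a $p$-by-cyclic subgroup and its orbits\\\hline
$A_c$, $\PSL_2(c-1)$ & $12,20,30,60$ & $\ZZ_{c/2}$, two orbits of size $c/2$\\
$A_{10}$ & $10$ & $\ZZ_2^4\rtimes\ZZ_5$, transitive\\
$M_{11}$, $M_{12}$ & $12$ & $\ZZ_3^2\rtimes\ZZ_8$, transitive\\
$A_7$, $A_8$, $A_{15}$ & $15$ & $\ZZ_3^2\rtimes\ZZ_4$, orbits of sizes $6$ and $9$
\end{tabular}
\smallskip
\end{center}
In the first line the subgroup is a non-split torus of $\PSL_2(c-1)$. In the third line, $\ZZ_3^2<M_{11}<M_{12}$ has four
orbits of size $3$; they are the fixed sets of its four subgroups of order $3$, and $\ZZ_8$ permutes them transitively.
The groups in the last line contain $A_6$ in its action on the pairs from six letters, and the subgroup is the stabilizer
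of a partition into two triples. All orbits in the table have size at least $6$. Thus $G$ is $A_5$ or $A_6$. Let $H$ be
the stabilizer of a vertex.

\emph{The case $G=A_6$.} If $4\nmid n$, then $12$ divides $|H|=360/n$, so $H$ contains a subgroup $A_4$ or is isomorphic
to $\ZZ_3^2\rtimes\ZZ_4$. In either case $H$ is transitive in at least one of the two actions of $A_6$ on six points. A
point stabilizer $A_5$ of that action is then vertex-transitive, contrary to minimality.

If $4\mid n$, then all orbits of a Sylow $2$-subgroup $P$ have size at least $4$. So $K^P$ is $0$-dimensional and
connected, that is, a single point $x$. Each of the two Klein four-groups $W<P$ has no fixed vertex, so $K^W$ is a tree.
The normalizer $N_G(W)\cong S_4$ fixes a point of this tree. Since it contains $P$, this point is $x$. The two normalizers
are distinct maximal subgroups of $A_6$. Hence $G$ fixes $x$, a contradiction.

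\emph{The case $G=A_5$.} The subgroups $A_4$ and $D_5$ are $p$-by-cyclic, so both have an orbit of size at most $5$.
Therefore $|H|$ is divisible by $3$ or by $4$, and it is even. This leaves $H=A_4$, $\ZZ_2^2$, or $S_3$, with $n=5$, $15$,
or $10$, respectively.

For $n=5$ a cyclic subgroup is transitive, which is impossible. For $n=15$ a subgroup of order $3$ fixes no vertex, so it
has exactly one fixed point. This point is fixed by both subgroups $A_4$ that contain the given subgroup, and hence by
$G$. This is impossible as well.

For $n=10$ the vertices of $K$ are the edges of $\Gamma$. The orbits of $A_4$ are a star of four edges and its complement,
so the star is a face. The orbits of the Klein four-group $W<A_4$ are this star and three pairs of disjoint edges. As
$4+2>5$, the star is an isolated vertex of the connected complex $K^W$. Thus these pairs are not faces, and by symmetry no
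pair of disjoint edges of $\Gamma$ is a face of $K$. However, one of the two orbits of $\ZZ_5$ is a face, and both are
$5$-cycles of $\Gamma$, which contain disjoint edges. This is the final contradiction.
\end{proof}

\begin{thm}\label{thm:contractible}
For an integer $d\ge0$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a vertex-transitive contractible $d$-dimensional simplicial complex which is not a simplex.
\item[(ii)] There is a vertex-transitive $\ZZ$-acyclic $d$-dimensional simplicial complex which is not a simplex.
\item[(iii)] $d\ge5$.
\end{enumerate}
For $d\ge5$ there is a contractible example with $30\lceil(d+1)/12\rceil$ vertices.
\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:four}. For $d\ge5$ put
$m=\lceil(d+1)/12\rceil$ and $s=d+1-6m$. Then $0\le s\le6m$, and Theorem~\ref{thm:Kms} applies. The complex $K_{m,s}$ is
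not a simplex, since $d+1<30m$.
\end{proof}

\section{Local Modifications of Spheres}

A \emph{simplicial $d$-sphere} is a simplicial complex homeomorphic to $S^d$. We call it \emph{non-PL} if it is not a
combinatorial manifold, that is, if the link of some non-empty face is not a PL sphere. This cannot happen for $d\le4$,
where the case $d=4$ rests on Perelman's solution of the Poincar\'e conjecture.

We need the following consequence of the double suspension theorem \cite{Cannon,Edwards} and of the topological
Poincar\'e conjecture in high dimensions \cite{Newman}; see also \cite{GS} and \cite[Section~2.6]{BP}.
\begin{itemize}
\item[($*$)] For $d\ge5$, a complex $K$ is a simplicial $d$-sphere if and only if $K$ is homotopy equivalent to $S^d$, all
vertex-links are simply connected, and the link of each non-empty face $\varphi$ has the homology of $S^{d-|\varphi|}$.
\end{itemize}

We describe two operations on spheres, neither of which changes the vertex set.

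\subsection{Shortcuts}

\begin{defn}
Let $K$ be a triangulated $d$-manifold with a subcomplex $P*\gamma$, where $P$ is a PL $(d-2)$-ball and $\gamma$ is a path
from $x$ to $x'$ with at least two edges. Let $W$ be a triangulation, without further vertices, of the polygon bounded by
$\gamma$ and the edge $xx'$. Suppose that no edge of $W$ outside $\gamma$ belongs to $K$. The \emph{shortcut} along $W$
replaces
\[P*\gamma\qquad\text{by}\qquad(\partial P*W)\cup(P*xx').\]
\end{defn}

These two complexes are complementary PL balls in the boundary of the PL ball $P*W$, and each interior face of the second
one contains an edge which is not in $K$. A shortcut therefore preserves the PL type and the boundary of $K$. If $P$ is a
simplex and $W$ is a triangle, it is the bistellar flip that inserts an edge. The use of chains of such flips for joining
distant vertices goes back to Walkup \cite{Walkup}.

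\subsection{Inserting a Homology Sphere}

\begin{prop}\label{prop:H}
Let $\Sigma$ be a homology $3$-sphere. The complement of an open ball in $\Sigma$ has a triangulation $H$ without interior
vertices such that $\partial H=(y*Z)\cup T$. Here $y$ is a vertex, $Z$ is a cycle of some length $t\ge4$ through all other
vertices, and $T$ is a triangulated disc with boundary $Z$.
\end{prop}
\begin{proof}
Triangulate $\Sigma$, with barycentric coordinates $x_v$, and choose a spanning tree of the $1$-skeleton. For
$0<\delta\ll\varepsilon\ll1$, impose the inequalities $x_v\le1-\varepsilon$ for all vertices $v$ and $x_u+x_v\le1-\delta$
for all edges $uv$ of the tree. This removes small balls around the vertices and thin tubes around the edges of the tree,
which together form the interior of a PL ball. What remains is a polytopal complex. Each of its vertices lies on one of
the cutting hyperplanes and hence on the boundary. Triangulate it without new vertices, by pulling.

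Now perform stellar subdivisions of all boundary triangles and then of all original boundary edges. The result $H_0$ has
no interior vertices. Its boundary is a barycentric subdivision of a $2$-sphere, so every $3$-cycle in it bounds a
triangle. By Whitney's theorem \cite{Whitney}, a triangulated $2$-sphere with this property has a Hamiltonian cycle $Z$.
This cycle divides $\partial H_0$ into two discs $T$ and $T'$, and we put $H=H_0\cup(y*T')$ with a new vertex $y$.
\end{proof}

The next operation is a local form of the iterated one-point suspension of $\Sigma$ used by Bj\"orner and Lutz \cite{BL}.

\begin{prop}\label{prop:insert}
Let $K$ be a simplicial $d$-sphere, $d\ge5$, with a subcomplex $\partial\rho*D$, where $|\rho|=d-2$ and $D$ is a $3$-ball
without interior vertices. Let $H$ be as in Proposition~\ref{prop:H}, and suppose that $\partial H=\partial D$ and
$H\cap K\subseteq D$. Then replacing $\partial\rho*D$ by $\partial\rho*H$ yields a simplicial $d$-sphere $K'$.
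\end{prop}
\begin{proof}
Let $A$ be the subcomplex of $K$ obtained by removing the interior faces of the $d$-ball $\partial\rho*D$. By assumption
no interior face of $H$ lies in $A$. Thus both $\partial\rho*D$ and $\partial\rho*H$ meet $A$ exactly in
$\partial\rho*\partial D$.

We verify $(*)$ for $K'=A\cup(\partial\rho*H)$. The faces of $A$ outside $\partial\rho*\partial D$ keep their links. A
face of $K'$ outside $A$ is not a vertex, and its link is a join of two spheres, of the correct total dimension. It remains
to consider a face $\varphi=\tau\cup\sigma$ with $\tau\in\partial\rho$ and $\sigma\in\partial D$. We allow
$\varphi=\emptyset$, whose link is the whole complex. The links of $\varphi$ in $K$ and in $K'$ arise from
$\link_A\varphi$ by attaching
\[\link_{\partial\rho}\tau*\link_D\sigma\qquad\text{and}\qquad\link_{\partial\rho}\tau*\link_H\sigma,\]
respectively, along the same subcomplex. The first of these complexes is a ball, and so is the second if
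$\sigma\ne\emptyset$. For $\sigma=\emptyset$ the second is $\ZZ$-acyclic, because $H$ is. By excision, the two links have
the same homology.

If $|\varphi|\le1$, then $\link_{\partial\rho}\tau$ is a non-empty sphere, since $|\rho|\ge3$. The suspension of a
$\ZZ$-acyclic complex is contractible, so in this case both attached complexes are contractible, and the two links are
homotopy equivalent. Hence $K'$ inherits all conditions of $(*)$ from $K$.
\end{proof}

\begin{rem}\label{rem:nonPL}
In any simplicial $d$-sphere that contains $\partial\rho*H$, the link of a facet of $\partial\rho$ is a closed
$3$-manifold containing $H$. It has $\Sigma$ as a connected summand. Such a sphere is therefore non-PL if
$\Sigma\not\cong S^3$.
\end{rem}

\section{Vertex-Transitive Non-PL Spheres}

We want to apply Proposition~\ref{prop:insert} at all translates of one place in a vertex-transitive sphere. For this, the
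interior edges of $H$ should lie in distinct orbits of non-edges. Shortcuts will create a place where this is the case.

\subsection{Joins of Cycles}

Let $d=2k-1$ with $k\ge3$, and fix $\Sigma$, $H$, and $t$ as in Proposition~\ref{prop:H}. Choose a prime $q>3^t$ with
$q\equiv1\pmod k$, and put $N=2tq$. Let $M>100N$ be any integer coprime to $q$, and put $L=qM$. Choose $u\in\ZZ_L$ such
that $u\equiv1\pmod M$ and $u$ has multiplicative order $k$ modulo $q$.

Let $J=C_0*\dots*C_{k-1}$ be the join of $k$ cycles of length $L$, where $C_i$ has the vertices $(i,x)$, $x\in\ZZ_L$, in
their cyclic order. This is a PL $d$-sphere. We label its facets by vectors $(x_0,\dots,x_{k-1})\in\ZZ_L^k$, where $x_i$
stands for the edge $\{x_i,x_i+1\}$ of $C_i$. Since $u^k=1$, the automorphisms
\[\alpha(i,x)=(i,x+u^i)\qquad\text{and}\qquad\beta(i,x)=(i+1,x),\qquad i\in\ZZ_k,\]
generate a group $G=\langle\alpha\rangle\rtimes\langle\beta\rangle$ of order $kL$, which acts regularly on the vertices.
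Modulo $M$, the map $\alpha$ adds $1$ to all coordinates of a facet. The map $\alpha^q$ adds $q$ to all coordinates.

A \emph{chord} of \emph{length} $\ell$ is a pair $\{(i,x),(i,x+\ell)\}$ with $2\le\ell<L/2$. No chord is an edge of $J$.
The group $G$ preserves lengths and acts freely on the chords.

\begin{rem}\label{rem:equivariant}
Let $K$ be a $G$-invariant sphere on the vertices of $J$, and let $B\subset K$ be a $d$-ball which shares no facet with
$gB$ for $g\ne1$. Suppose that a sequence of operations turns $B$ into a complex $B'$ with the same boundary, such that
every face of $B'$ outside $B$ contains a chord outside $B$. Suppose further that these \emph{new} chords have pairwise
distinct lengths, none of which occurs in $K$. Then a new chord of $gB'$ lies neither in $K$ nor in $g'B'$ for $g'\ne g$.
Hence the operations can be carried out in all translates of $B$, one after the other and without interference. The
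resulting complex is $G$-invariant.
\end{rem}

Let $\Omega$ be the set of facets of $J$ with $x_0\in[0,N]$ and $x_1,\dots,x_{k-1}\in[9N,10N]$. Let
$\Omega_0\subset\Omega$ consist of those with $x_0\in[0,q-1]$.

\begin{prop}\label{prop:disjoint}
We have $g\Omega\cap\Omega=\emptyset$ for $g\notin\langle\alpha\rangle$, and $g\Omega_0\cap\Omega_0=\emptyset$ for
$g\ne1$.
\end{prop}
\begin{proof}
For a facet in $\Omega$, consider the distances between its coordinates modulo $M$. The coordinate $x_0$ has distance at
least $8N$ from all others, while any two others have distance at most $N$. As $k\ge3$, this singles out the index $0$.
The map $\alpha$ preserves these distances, and $\beta$ shifts the indices. The first claim follows.

If $\alpha^j\Omega_0$ meets $\Omega_0$, then the coordinate $x_0$ shows that we may take $|j|<q$. The coordinate $x_1$ is
shifted by $ju=j+j(u-1)$. For $j\ne0$, the number $j(u-1)$ is divisible by $M$ but not by $q$. So $ju$ has distance at
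least $M-q>N$ from $0$ in $\ZZ_L$, which is impossible.
\end{proof}

From now on, integers denote vertices of $C_0$. Put $z_i=2iq-3^i$ for $1\le i\le t$. Let $\gamma$ be the path from $z_1$
to $z_t$ composed of the pieces
\[\gamma_i=\bigl(z_i,\ z_i+1,\ \dots,\ 2iq,\ (2i+1)q,\ z_{i+1}\bigr),\qquad1\le i<t.\]
Let $R$ be the facet of $C_1*\dots*C_{k-1}$ with all coordinates equal to $10N$.

\begin{prop}\label{prop:J1}
There is a $G$-invariant PL $d$-sphere $J'$ on the vertices of $J$ which contains $R*\gamma$ and has no chord of length
greater than $q$.
\end{prop}
\begin{proof}
Let $P\subset C_1*\dots*C_{k-1}$ be the join of paths whose facets form the box $[9N,10N]^{k-1}$. The ball
$B=P*(0,1,\dots,q)$ has the set of facets $\Omega_0$. Order the box coordinatewise, with the usual order in the
coordinates $x_2,\dots,x_{k-1}$ and the reverse order in $x_1$.

Every non-empty order ideal of the box generates a PL ball. Indeed, add its facets along a linear extension. For each
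coordinate in which a facet $x$ is not minimal, consider the vertex of $x$ that is farther from the minimal end of the
corresponding path. Deleting such a vertex gives a ridge of an earlier facet. Conversely, every earlier facet is smaller
than $x$ in some coordinate, so it misses one of these vertices. Thus we have a shelling in which no facet is attached
along its whole boundary.

For $1\le j\le2t-1$, let $R_j=\alpha^{-jq}R$ be the facet of $P$ with all coordinates equal to $10N-jq$. These facets form
an antichain, because $k-1\ge2$. Put $h_j=q$ for even $j$, and $h_j=q-3^i$ for $j=2i-1$. For $2\le\ell\le q$, let $P_\ell$
be the ball given by the order ideal generated by all $R_j$ with $h_j\ge\ell$. Then $P_2\supseteq\dots\supseteq P_q$, and
$R_j\in P_\ell$ if and only if $\ell\le h_j$.

For $\ell=2,\dots,q$ in turn, apply the shortcut to $P_\ell*(0,\ell-1,\ell)$ along the triangle $\{0,\ell-1,\ell\}$. This
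subcomplex is present: for $\ell>2$ the previous step created $P_{\ell-1}*\{0,\ell-1\}$, and $P*\{\ell-1,\ell\}$ has not
been changed. We obtain a ball $B'$ with the new chords $\{0,\ell\}$, one of each length $2,\dots,q$. The link of $R_j$ in
$B'$ is the path $(0,h_j,h_j+1,\dots,q)$.

By Proposition~\ref{prop:disjoint} and Remark~\ref{rem:equivariant}, we can replace $gB$ by $gB'$ for all $g\in G$. In the
resulting sphere $J'$, the ball $\alpha^{jq}B'$ contributes the path $(jq,\ jq+h_j,\ jq+h_j+1,\dots,(j+1)q)$ to the link
of $R$. The union of these paths contains $\gamma$.
\end{proof}

\begin{thm}\label{thm:odd}
Let $d\ge5$ be odd, and let $\Sigma\not\cong S^3$ be a homology $3$-sphere. There are infinitely many vertex-transitive
non-PL $d$-spheres in which some link has $\Sigma$ as a connected summand.
\end{thm}
\begin{proof}
We modify the ball $B=R*\gamma$ of $J'$. Suppose that $B$ and $gB$ share a facet. If $g\notin\langle\alpha\rangle$, then
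this facet contains an edge of every cycle $C_i$ and lies in $\Omega\cap g\Omega$, contrary to
Proposition~\ref{prop:disjoint}. If $g\in\langle\alpha\rangle$, then $gR=R$, and hence $g=1$.

Identify the vertices of the cycle $Z\subset H$, in their order, with $z_1,\dots,z_t$. Identify $y$ with a vertex of $R$,
and put $\rho=R\setminus\{y\}$, so that $|\rho|=d-2$. Triangulate the polygon bounded by $\gamma_i$ and $z_iz_{i+1}$ by
the fan with apex $z_{i+1}$. Together with $T$, these fans form a triangulation $W$ of the polygon bounded by $\gamma$ and
$z_1z_t$.

The edges of the $i$-th fan outside $\gamma$ have one of each of the lengths in the interval
\[[\,2q-3^{i+1},\ 2q-2\cdot3^i\,].\]
These intervals are pairwise disjoint and lie strictly between $q$ and $2q$. A pair $z_iz_j$ with $j-i\ge2$ has the length
\[2(j-i)q-(3^j-3^i),\]
which lies between $3q$ and $N$. Its residue modulo $q$ determines $3^j-3^i$, and thus $i$ and $j$. So all these chords
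have distinct lengths, and none of these lengths occurs in $J'$.

Apply the shortcut to $R*\gamma$ along $W$. The new sphere contains $\partial R*T$, and hence $\partial\rho*D$ for the
$3$-ball $D=y*T$. This ball has no interior vertices, and $\partial D=\partial H$. A face $\sigma$ of $H$ that is not in
$y*Z$ contains a diagonal of the cycle $Z$. If $\sigma$ lies in the new sphere, then that diagonal was created by the
shortcut, so $\sigma\in\partial R*T$ and therefore $\sigma\in D$. Thus Proposition~\ref{prop:insert} allows us to replace
$\partial\rho*D$ by $\partial\rho*H$.

Every face created by these two operations contains one of the chords listed above. By Remark~\ref{rem:equivariant} we can
carry them out in all translates of $B$. Each step preserves the property of being a simplicial $d$-sphere. The final
sphere is $G$-invariant and contains $\partial\rho*H$, so Remark~\ref{rem:nonPL} applies. It has $kqM$ vertices, and there
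are infinitely many choices for $M$.
\end{proof}

\subsection{Spheres of Even Dimension}

In even dimensions the Euler characteristic bounds the number of vertices, by a standard double count.

\begin{prop}\label{prop:finite}
If $d$ is even, then the number $n$ of vertices of a vertex-transitive simplicial $d$-sphere divides
$2\operatorname{lcm}(1,\dots,d+1)$.
\end{prop}
\begin{proof}
If each vertex lies in $a_i$ faces of dimension $i$, then there are $na_i/(i+1)$ such faces. Hence
$2=n\sum_{i=0}^d(-1)^ia_i/(i+1)$.
\end{proof}

Burton and Spreer \cite[Theorem~1.2]{BS} showed that for pairwise coprime integers $2\le p<q$ and $r\ge2$, the Brieskorn
homology sphere $\Sigma(p,q,r)\not\cong S^3$ has a triangulation with $2pq+r$ vertices and a transitive cyclic group.
According to \cite[Section~5.1]{JL}, the wreath product $\partial\Delta_1\wr K$ of a vertex-transitive homology $3$-sphere
$K\not\cong S^3$ with $n$ vertices is a vertex-transitive non-PL sphere of dimension $n+3$. The following is merely a
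combination of these two results.

\begin{cor}\label{cor:even}
There is a vertex-transitive non-PL $d$-sphere for every even $d\ge20$ with $d\ne24$.
\end{cor}
\begin{proof}
Let $n=d-3$, and let $q$ be the smallest odd prime not dividing $n$. Then $2$, $q$, and $r=n-4q$ are pairwise coprime, and
it suffices to show that $r\ge2$. For $q=3$, $5$, and $7$ we have $n\ge17$, $27$, and $45$, respectively. For $q\ge11$,
the number $n$ is divisible by $15q'$, where $q'$ is the largest prime below $q$. Since $q'>q/2$ by Bertrand's postulate,
we get $n>7q$.
\end{proof}

Theorem~\ref{thm:odd}, Proposition~\ref{prop:finite}, and Corollary~\ref{cor:even} together give our second main result.

\begin{thm}\label{thm:spheres}
There are infinitely many combinatorial types of vertex-transitive non-PL $d$-spheres if and only if $d$ is odd and
$d\ge5$. At least one such sphere exists for every $d\ge5$, with the possible exception of
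$d\in\{6,8,10,12,14,16,18,24\}$.
\end{thm}

\begin{rem}
By Proposition~\ref{prop:finite} there are only finitely many candidates in each of the eight open dimensions. Our
construction needs many orbits of non-edges, so it does not apply there.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BenedettiLutz}
B.~Benedetti and F.~H. Lutz. Random discrete Morse theory and a new library of triangulations. \emph{Exp.\ Math.},
23:66--94, 2014.

\bibitem{BL}
A.~Bj\"orner and F.~H. Lutz. Simplicial manifolds, bistellar flips and a $16$-vertex triangulation of the Poincar\'e
homology $3$-sphere. \emph{Exp.\ Math.}, 9:275--289, 2000.

\bibitem{BP}
V.~M. Buchstaber and T.~E. Panov. \emph{Toric Topology}. American Mathematical Society, Providence, RI, 2015.

\bibitem{BS}
B.~Burton and J.~Spreer. Combinatorial Seifert fibred spaces with transitive cyclic automorphism group.
\emph{Israel J.\ Math.}, 214:741--784, 2016. arXiv:1404.3005.

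\bibitem{Cannon}
J.~W. Cannon. Shrinking cell-like decompositions of manifolds. Codimension three. \emph{Ann.\ Math.}, 110:83--112, 1979.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer-Verlag, New York, NY, 1996.

\bibitem{Edwards}
R.~D. Edwards. Suspensions of homology spheres. arXiv:math/0610573.

\bibitem{FR}
E.~E. Floyd and R.~W. Richardson. An action of a finite group on an $n$-cell without stationary points.
\emph{Bull.\ Am.\ Math.\ Soc.}, 65:73--76, 1959.

\bibitem{GS}
D.~E. Galewski and R.~J. Stern. Classification of simplicial triangulations of topological manifolds.
\emph{Ann.\ Math.}, 111:1--34, 1980.

\bibitem{JL}
M.~Joswig and F.~H. Lutz. One-point suspensions and wreath products of polytopes and spheres.
\emph{J.\ Comb.\ Theory, Ser.\ A}, 110:193--216, 2005. arXiv:math/0403494.

\bibitem{KSS}
J.~Kahn, M.~Saks, and D.~Sturtevant. A topological approach to evasiveness. \emph{Combinatorica}, 4:297--306, 1984.

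\bibitem{Lutz2001}
F.~H. Lutz. Some results related to the evasiveness conjecture. \emph{J.\ Comb.\ Theory, Ser.\ B}, 81:110--124, 2001.

\bibitem{Lutz2002}
F.~H. Lutz. Examples of $\ZZ$-acyclic and contractible vertex-homogeneous simplicial complexes.
\emph{Discrete Comput.\ Geom.}, 27:137--154, 2002.

\bibitem{Newman}
M.~H.~A. Newman. The engulfing theorem for topological manifolds. \emph{Ann.\ Math.}, 84:555--571, 1966.

\bibitem{Oliver}
R.~Oliver. Fixed-point sets of group actions on finite acyclic complexes. \emph{Comment.\ Math.\ Helv.}, 50:155--177,
1975.

\bibitem{Smith}
P.~A. Smith. Fixed-point theorems for periodic transformations. \emph{Am.\ J.\ Math.}, 63:1--8, 1941.

\bibitem{Walkup}
D.~W. Walkup. The lower bound conjecture for $3$- and $4$-manifolds. \emph{Acta Math.}, 125:75--107, 1970.

\bibitem{Whitney}
H.~Whitney. A theorem on graphs. \emph{Ann.\ Math.}, 32:378--390, 1931.

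\end{thebibliography}

\end{document}
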